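\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\LL}{{\mathcal L}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Blow-up in spite of volume filling]{Finite-time blow-up in a multispecies cross-diffusion Keller--Segel system with volume filling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A multiphase Keller--Segel system with porous-medium pressures and a volume-filling constraint is shown to develop singularities from smooth, strictly positive data. In every sufficiently large space dimension, there are diffusion coefficients and exponents such that, in any smooth bounded domain and for any chemotactic parameters, some classical solution loses its continuity in finite time. Its gradient blows up at the self-similar rate, while all volume fractions stay bounded away from zero and one. The exponents can be taken arbitrarily close to one, so the global regularity known for linear pressures does not extend to porous-medium pressures. The proof constructs a bounded backward self-similar profile in which two viscous Burgers fronts and an angular mode sustain each other.
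\end{abstract}

\maketitle

\section{Introduction}

Volume filling is the usual remedy against chemotactic collapse: if the cells and the surrounding water share a fixed volume, no density can become large. For one cell type with linear diffusion, this bound keeps the solutions smooth for all times \cite{HiPa01}. For several cell types, the constraint couples the equations in the highest order, and no general theorem turns boundedness into regularity. Geltner, J\"ungel, and Zhang \cite{GJZ26} derived such a system as a model for vascular-like structures. They constructed global weak solutions and proved uniqueness for as long as a positive strong solution exists. Their results do not decide whether smooth positive data generate a strong solution for all times. We show that, in high space dimensions, the answer is negative.

\subsection{Model equations}

The system of \cite{GJZ26}, which is based on the mixture theory of \cite{LKBJS06}, reads
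\begin{align}
  \pa_t u_i &= \diver\bigg(J_i-u_i\sum_{k=0}^n J_k\bigg),
  \quad J_i = \alpha_i u_i^{m_i-1}\na u_i + u_i\sum_{j=1}^g\chi_{ij}\na c_j,
  \label{1.u} \\
  \pa_t c_j &= D_j\Delta c_j - \lambda_j c_j + \sum_{k=0}^n b_{jk}u_k
  \quad\mbox{in }\Omega,\ t>0, \label{1.c}
\end{align}
for $i=0,\ldots,n$ and $j=1,\ldots,g$, with
\begin{align}\label{1.bic}
  (u,c)(0)=(u^0,c^0)\ \mbox{in }\Omega, \qquad
  \bigg(J_i-u_i\sum_{k=0}^n J_k\bigg)\cdot\nu=\na c_j\cdot\nu=0\ \mbox{on }\pa\Omega.
\end{align}
Here, $c=(c_1,\ldots,c_g)$ are the signal concentrations, $u=(u_1,\ldots,u_n)$ are the volume fractions of the cells, and $u_0=1-\sum_{i=1}^nu_i$ is that of the water. All phases are present if $u$ lies in the open simplex $\mathcal D=\{u:u_0,\ldots,u_n>0\}$. With the diffusivities $a_i=\alpha_iu_i^{m_i-1}$, equations \eqref{1.u} become $\pa_tu=\diver(A(u)\na u+B(u)\na c)$, where
\begin{align}\label{1.A}
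  A_{ik}(u)=a_i\delta_{ik}-u_i(a_k-a_0), \qquad
  B_{ij}(u)=u_i\bigg(\chi_{ij}-\sum_{k=0}^nu_k\chi_{kj}\bigg).
\end{align}

\subsection{Self-similar structure}\label{sec.idea}

Since $u$ is bounded, so is $\na c$, and the chemotactic flux is negligible on small scales. The remaining system $\pa_tu=\diver(A(u)\na u)$ is solved by $U(x/\sqrt{-t})$ for $t<0$ if
\begin{align}\label{1.U}
  \diver(A(U)\na U)=\tfrac12\,y\cdot\na U\quad\mbox{in }\R^d.
\end{align}
The entropy estimate of \cite{GJZ26}, which controls $\na u$ in $L^2$, does not exclude bounded nonconstant solutions to \eqref{1.U}. We construct one, using $1/d$ as a small parameter. The following outline serves only as a guide to the proof.

Suppose that all diffusivities differ from one by about $d^{-1/2}$. Near the sphere $|y|^2=2d$, in a stretched radial variable $\eta$, the rescaled density $\phi$ of each cell type formally solves a forced Burgers equation,
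\begin{align*}
  \phi''-\eta\phi'+\phi\phi'+\frac{1}{2d}\Delta_\omega\phi=q',
\end{align*}
where $\Delta_\omega$ is the spherical Laplacian and $q$ is the pressure exerted by the mixture. For $q=0$, there are radial solutions that resemble a viscous shock from $-\Lambda$ to $\Lambda\gg1$. They describe a shrinking region of low cell density. They just fail to be admissible: the slope $\phi'$ falls to about $e^{-\Lambda^2/2}$ at $\eta=\pm\Lambda$ and then grows again.

We cancel this defect by a feedback loop. Two cell types form such fronts. Their pressure deforms a third cell type, and for a suitable distance between the fronts, the deformed state admits a stationary perturbation of the form $z(\eta)\,\omega\cdot e$, where $\omega=y/|y|$. The function $z$ decays only like $|\eta|^{-1/2}$. Therefore, the pressure generated by $z^2$ is still felt at $\eta=\pm\Lambda$, and it turns out to have the right sign at both points. Because the defect is exponentially small, a very small amount of the third cell type suffices, and the loop can be closed perturbatively. To avoid a resonance in the harmonics of degree two, we use $d+1$ copies of the third type, oriented along the vertices of a regular simplex.

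\subsection{State of the art}

Global weak solutions to \eqref{1.u}--\eqref{1.bic} were obtained in \cite{GJZ26} by an extension of the boundedness-by-entropy method \cite{Jue15}. The same work proves weak--strong uniqueness for $1\le m_i\le2$; see \cite{GHJ26} for weak--strong uniqueness under weaker conditions on the strong solution in related nondegenerate systems. Classical solutions to quasilinear parabolic systems exist locally in time \cite{Ama93}, and partial regularity is known for a class of cross-diffusion systems with entropy structure \cite{BRZ22}.

The closest result to ours is a positive one. Bothe \cite{Bot26a,Bot26b} recently proved global strong solvability for large data and all $d\ge2$ for two classes of Maxwell--Stefan systems. If $\chi=0$, equations \eqref{1.u} coincide with the Darken system of \cite{Bot26b} with tracer diffusivities $a_i$. His theorem thus shows that smooth positive solutions are global when $\chi=0$, all $m_i=1$, and the $\alpha_i$ are positive and distinct. It does not cover porous-medium exponents.

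Bounded solutions to general parabolic systems may become discontinuous. Examples are due to Struwe \cite{Str84}, Star\'a, John, and Mal\'y \cite{SJM86,StJo95}, and Mooney \cite{Moo17}. In these works, the coefficient functions are designed to fit a chosen singular solution. This is not possible for \eqref{1.u}, where only the numbers $\alpha_i$ and $m_i$ are at our disposal. Blow-up is also known for chemotaxis models with a soft volume-filling effect \cite{Win10}, but there the density has no upper threshold and becomes unbounded. We are not aware of an earlier example of loss of continuity for \eqref{1.u}--\eqref{1.bic}.

Several ingredients of the proof have a history. Our fronts are relatives of the focusing solutions of Aronson and Graveleau \cite{ArGr93}, and their sensitivity to exponentially small terms is that of metastable Burgers shocks \cite{KrKr86}. The function spaces are modeled on Eymard's Fourier algebra \cite{Eym64}. The passage to a bounded domain by adjusting finitely many unstable modes follows the idea of \cite{BrKu94,MeZa97}.

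\subsection{Main results}

The first result concerns the profile equation.

\begin{theorem}[Self-similar profile]\label{thm.prof}
Let $m>1$ and $0<\eps\le1/10$. There exists $d_0$ such that for every $d\ge d_0$ and $n=d+3$, one can find coefficients and exponents
\begin{align*}
  \alpha_0=m_0=1,\quad \alpha_1,\ldots,\alpha_n>0,\quad
  m_1,m_2\in(1,1+\eps),\quad m_3=\cdots=m_n=m,
\end{align*}
a compact convex set $\mathcal K\subset\mathcal D$, and a nonconstant solution $U\in C^\infty(\R^d;\R^n)$ to \eqref{1.U} with the following properties:
\begin{itemize}
\item[(i)] The closure of $U(\R^d)$ lies in the interior of $\mathcal K$.
\item[(ii)] There are a point $u^\circ$ in the interior of $\mathcal K$ and an inner product on $\R^n$ such that $|u_i/u_i^\circ-1|\le\eps$ and $\|A(u)-I\|\le\eps$ for all $u\in\mathcal K$ and $i=1,\ldots,n$.
\item[(iii)] The function $(1+|y|)|\na U|+(1+|y|)^2|y\cdot\na U|$ is bounded.
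\end{itemize}
\end{theorem}

For the initial-boundary-value problem, we make these assumptions:
\begin{itemize}
\item[(H1)] Diffusion: $d$, $n$, $\alpha_i$, $m_i$, $\mathcal K$, and $U$ are as in Theorem \ref{thm.prof}.
\item[(H2)] Domain: $\Omega\subset\R^d$ is bounded with $\pa\Omega\in C^\infty$, and $\Omega_0\subset\Omega$ is an open ball with center $x_0$.
\item[(H3)] Signals: $g\ge1$, $D_j,\lambda_j>0$, $b_{jk}\ge0$, and $\chi_{ij}\in\R$ are arbitrary.
\end{itemize}

\begin{theorem}[Finite-time blow-up]\label{thm.blow}
Let (H1)--(H3) hold. There exist $\vartheta\in(0,1)$ and $C>0$ such that for all sufficiently small $T>0$, there is a function $u^0\in C^\infty(\overline\Omega;\mathcal K)$, constant outside $\Omega_0$, with the following property. Problem \eqref{1.u}--\eqref{1.bic} with $c^0=0$ has a classical solution on $\overline\Omega\times[0,T)$ such that $u(x,t)\in\mathcal K$ and
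\begin{align}\label{1.asy}
  \bigg|u(x,t)-U\bigg(\frac{x-x_0}{\sqrt{T-t}}\bigg)\bigg|
  &\le C\big(|x-x_0|^2+T-t\big)^{\vartheta/2}, \\
  \lim_{t\to T}\sqrt{T-t}\,\|\na u(t)\|_{L^\infty(\Omega)}
  &=\|\na U\|_{L^\infty(\R^d)}>0. \nonumber
\end{align}
In particular, $u$ has no continuous extension to the point $(x_0,T)$.
\end{theorem}

The singularity is caused neither by the porous-medium degeneracy, since no phase vanishes, nor by strong aggregation, since $\chi=0$ is allowed. It comes from the cross diffusion that the volume-filling constraint induces.

\begin{corollary}[Discontinuity of weak solutions]\label{cor}
Let $1<m\le2$ in Theorem \ref{thm.blow}. Every weak solution with data $(u^0,0)$ that satisfies the entropy inequality required in \cite[Theorem 2]{GJZ26} coincides with $(u,c)$ for $t<T$. Hence, none of these solutions is continuous at $(x_0,T)$.
\end{corollary}

Indeed, \cite[Theorem 2]{GJZ26} states the following for $1\le m_i\le2$, $\pa\Omega\in C^2$, and $c^0\in W^{2,q}(\Omega)$ with $q>d$. A weak solution that satisfies the entropy inequality for $\sum_iu_i(\log u_i-1)+\frac K2|c|^2$ coincides with any solution for the same data that satisfies the corresponding equality, is bounded away from zero, and has bounded $\na\log u_i$. Our classical solution has these properties on $[0,T']$ for every $T'<T$.

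The results have clear limits. The threshold $d_0$ is large and not computed, and the question of blow-up for $d\le3$ remains open. The construction also uses a diffusing water phase, unequal exponents, and specially chosen coefficients, of which $\alpha_3,\ldots,\alpha_n$ are very large when compared to $\alpha_0$.

Section \ref{sec.app} introduces an approximate profile, and Section \ref{sec.lin} studies the linearized equations. Theorems \ref{thm.prof} and \ref{thm.blow} are proved in Sections \ref{sec.prof} and \ref{sec.blow}, respectively. A product estimate is postponed to Appendix \ref{sec.alg}.

\section{Approximate profile}\label{sec.app}

In Sections \ref{sec.app}--\ref{sec.prof}, the number $m>1$ is fixed and $d$ is large. We set
\begin{align*}
  \delta=\sqrt{\frac{2}{d-2}},\qquad \Lambda=(\log d)^{2/3},\qquad
  h(\eta)=\frac{e^{\delta\eta}-1}{\delta}.
\end{align*}
The construction depends on seven parameters $(\ell,t_1,t_2,\tau_1,\tau_2,s_1,s_2)$. They vary in a compact box on which $1\le\ell\le5$, $|t_j|$ is small, and $\tau_j>0$. The box is independent of $d$ and will be fixed in Lemma \ref{lem.mode} and Section \ref{sec.end}. The letter $C$ denotes positive constants that depend neither on $d$ nor on the point in the box. All limits are taken as $d\to\infty$ and are uniform on the box. Since $\log d=\Lambda^{3/2}$, we have for each fixed $C$ that
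\begin{align*}
  \Lambda^C\ll e^{\Lambda/C},\qquad e^{C\Lambda}\ll\delta^{-1},\qquad
  \delta^{-C}\ll e^{\Lambda^2/C},\qquad \log(1/\delta)\le\Lambda^2.
\end{align*}

\subsection{Rescaled equations}

Define $\sigma_1=-\ell$, $\sigma_2=\sigma_3=0$, and, for $j=1,2$,
\begin{gather*}
  \theta_1=\ell+\sqrt{\ell^2+2}+t_1,\quad \theta_2=\sqrt2+t_2,\quad
  \mu=\frac{\delta^2}{d},\quad
  \gamma=\frac{\Lambda^4e^{-\Lambda^2/2}}{\sqrt{2\pi}\,\mu}, \\
  \eps_j=\frac{\tau_j}{\Lambda^3},\quad \eps_3=\frac{\delta}{m-1},\quad
  \beta_j=\frac{\theta_j\eps_3}{2\Lambda\eps_j},\quad
  \beta_3=\frac{\gamma}{\Lambda^3\eps_3}.
\end{gather*}
The coupling constants $\gamma_{jk}=\beta_k\eps_k/\eps_j$, $1\le j,k\le 3$, satisfy
\begin{align}\label{2.gam}
  \gamma_{jk}=O(\delta\Lambda^2),\quad \gamma_{3k}=\frac{\theta_k}{2\Lambda},\quad
  \gamma_{j3}=\frac{\gamma}{\tau_j}\quad(j,k=1,2),\qquad
  \gamma+\gamma_{33}\le e^{-\Lambda^2/3}.
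\end{align}
Let $u_j^\circ=\beta_j$ for $j=1,2$ and $u_i^\circ=\beta_3/(d+1)$ for $3\le i\le n$. We choose $\alpha_0=m_0=1$,
\begin{align*}
  m_j=1+\delta/\eps_j,\quad \alpha_j=e^{\delta\sigma_j}(u_j^\circ)^{1-m_j}
  \quad(j=1,2,3),
\end{align*}
and $m_i=m_3=m$, $\alpha_i=\alpha_3$ for $i>3$. Note that $m_1,m_2\to1$ and $\beta_1+\beta_2+\beta_3\to0$.

Let $e_3,\ldots,e_n\in\mathbb S^{d-1}$ be the vertices of a regular simplex with symmetry group $G\subset O(d)$. Let $G_e$ be the stabilizer of $e=e_3$, and pick $R_i\in G$ with $R_ie=e_i$. There is no $G$-invariant spherical harmonic of degree one or two, and the $G_e$-invariant ones of degree one are the multiples of $\omega\cdot e$. We look for $G$-invariant functions $\phi_1$, $\phi_2$ and a $G_e$-invariant function $\phi_3$, and we set $w_j=1+\eps_j\phi_j$ and
\begin{align}\label{2.ans}
  U_1=u_1^\circ w_1,\quad U_2=u_2^\circ w_2,\quad
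  U_i(y)=u_i^\circ w_3(R_i^{-1}y)\quad(3\le i\le n).
\end{align}
With
\begin{align*}
  \Psi_j(\phi)=\sigma_j+\eps_j^{-1}\log(1+\eps_j\phi),\qquad
  f_j(\phi)=\int_0^\phi h(\Psi_j(s))ds,
\end{align*}
the diffusivities are $a_j=e^{\delta\Psi_j(\phi_j)}=1+\delta\dot f_j(\phi_j)$, where $\dot f_j=df_j/d\phi$. Let $\mathcal M$ denote the average over $G$. Inserting \eqref{2.ans} into \eqref{1.U} and dividing by $u_j^\circ\eps_j$, we find that \eqref{1.U} reduces to the three equations
\begin{align}\label{2.phi}
  \Delta\phi_j-\tfrac12y\cdot\na\phi_j
  +\delta\diver\big(\na f_j(\phi_j)-w_j\na q_j\big)=0,\qquad
  q_j=\sum_{k=1}^3\gamma_{jk}\mathcal Mf_k(\phi_k).
\end{align}

We use the coordinates $\omega=y/|y|$ and $\eta\in\R$, where $|y|^2=2(d-2)e^{\delta\eta}$. A prime denotes $\pa_\eta$. Then
\begin{align*}
  e^{\delta\eta}\Delta=\Delta_0+\delta^{-1}\pa_\eta,\quad
  \tfrac12y\cdot\na=\delta^{-1}\pa_\eta,\quad\mbox{where }
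  \Delta_0=\pa_\eta^2+\frac{\Delta_\omega}{2(d-2)}.
\end{align*}
Multiplied by $e^{\delta\eta}$, equations \eqref{2.phi} become $E_j(\phi)=0$ with
\begin{align}\label{2.E}
  E_j(\phi)=\Delta_0\phi_j-h\phi_j'+f_j(\phi_j)'-w_jq_j'
  +\delta\big(\Delta_0f_j(\phi_j)-\mathcal B(w_j,q_j)\big),
\end{align}
where $\mathcal B(w,q)=\frac12(\Delta_0(wq)+w\Delta_0q-q\Delta_0w)$. On the complex disk $|\phi|\le3\Lambda$, the functions $f_j$ are holomorphic, and
\begin{align}\label{2.f}
  \dot f_j=\Psi_j+O(\delta\Lambda^2),\qquad \Psi_3(\phi)=\phi+O(\delta\Lambda^2).
\end{align}

\subsection{The two fronts}

For $j=1,2$, let $\phi$ solve
\begin{align*}
  \phi''=(\eta-\Psi_j(\phi))\phi',\qquad\phi(\sigma_j)=0,\quad
  \phi'(\sigma_j)=\tfrac12\Lambda^2+s_j.
\end{align*}
Fix a smooth function $0\le\zeta\le1$ with support in $(-\frac14,\frac14)$ and $\zeta=1$ on $[-\frac18,\frac18]$. We define
\begin{gather*}
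  \phi_j^*(\eta)=\int_{\sigma_j}^\eta\zeta(t-\sigma_j)\phi'(t)dt,\qquad
  \psi_j=\Psi_j(\phi_j^*), \\
  \Gamma_j(\eta)=\big(\tfrac12\Lambda^2+s_j\big)\exp\int_{\sigma_j}^\eta(t-\psi_j(t))dt .
\end{gather*}

\begin{lemma}[Fronts]\label{lem.front}
These functions are well defined and have the following properties.
\begin{itemize}
\item[(i)] We have $|\phi_j^*|\le\frac32\Lambda$, $0\le(\phi_j^*)'\le C\Lambda^2$, and $\phi_j^*/\Lambda\to\sign(\eta-\sigma_j)$ in $L^1_{\rm loc}(\R)$. For $|\eta-\sigma_j|\le\frac14$, the function $\psi_j-\eta$ has the sign of $\eta-\sigma_j$. For $\pm(\eta-\sigma_j)\ge\frac14$, the function $\psi_j$ equals a constant $\psi_j^\pm=\pm\Lambda+O(1)$.
\item[(ii)] The derivatives of $\phi_j^*$ up to order three are $O(\Lambda^C)$, and the residual $\varrho_j=(\phi_j^*)''-(\eta-\psi_j)(\phi_j^*)'$ is $O(e^{-\Lambda/C})$ in $C^1(\R)$.
\item[(iii)] For $\pm(\eta-\sigma_j)\ge\frac14$,
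\begin{align*}
  \Gamma_j(\eta)=K_j^\pm e^{(\eta-\psi_j^\pm)^2/2},\qquad
  K_j^\pm=\tfrac12\Lambda^2e^{-\Lambda^2/2}\,e^{-s_j\pm\tau_j/3+o(1)}.
\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
By translation, we may assume that $\sigma_j=0$. The function $\xi\mapsto\phi(\xi/\Lambda)/\Lambda$ converges in $C^1_{\rm loc}(\R)$ to $\tanh(\xi/2)$, which solves the limit equation $Y''=-YY'$. Hence $\phi'\ge\Lambda^2/C$ for $|\eta|\le4/\Lambda$, while $0.9\Lambda\le|\phi|\le\Lambda$ and $\phi'\le\Lambda^2/20$ at $\eta=\pm4/\Lambda$. Since $\phi'$ remains positive, we have $|\Psi_j(\phi)-\eta|\ge\Lambda/2$ for $4/\Lambda\le|\eta|\le1/4$, and therefore
$0<\phi'\le\frac{1}{20}\Lambda^2e^{2-\Lambda|\eta|/2}$ in this range. This proves existence, (ii), and (i), except for the size of $\psi_j^\pm$.

On $|\eta|\le\frac18$, we have $\Gamma_j=\phi'=e^{\eps_j\psi_j}\psi_j'$. The function $H=\log\Gamma_j-\Gamma_j-\frac12(\psi_j-\eta)^2$ satisfies
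\begin{align*}
  H'=(\psi_j-\eta)(\Gamma_j-\psi_j')=(\psi_j-\eta)(e^{\eps_j\psi_j}-1)\psi_j'.
\end{align*}
As $\psi_j(\pm\frac18)=\pm\Lambda(1+o(1))$ and $\eps_j\Lambda^3=\tau_j$, an integration gives
\begin{align*}
  H(\pm\tfrac18)=H(0)\pm\tfrac13\tau_j+o(1)
  =\log\tfrac12\Lambda^2-\tfrac12\Lambda^2-s_j\pm\tfrac13\tau_j+o(1).
\end{align*}
Moreover, $\Gamma_j(\pm\frac18)=o(1)$. The derivative of $\log\Gamma_j-\frac12(\psi_j-\eta)^2$ equals $(\eta-\psi_j)\psi_j'$, which is $o(1)$ for $|\eta|\ge\frac18$ and zero for $|\eta|\ge\frac14$. This yields (iii). Finally, $\log\Gamma_j(\pm\frac14)=O(\Lambda)$ and (iii) show that $(\psi_j^\pm\mp\frac14)^2=\Lambda^2+O(\Lambda)$, so $\psi_j^\pm=\pm\Lambda+O(1)$.
\end{proof}

\subsection{The third component}

Set $\Theta=\gamma_{31}\phi_1^*+\gamma_{32}\phi_2^*$. On $[-6,6]$, we define $\phi_3^*$ as the solution to
\begin{align}\label{2.B}
  (\phi+\Theta)''-\eta(\phi+\Theta)'+\phi\phi'=0,\qquad
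  \phi(-\tfrac12)=-\tfrac12,\quad\phi'(-\tfrac12)=1.
\end{align}
We extend it continuously by constants and write $\psi_3=\phi_3^*$. A jump of the derivative $v'$ of a function $v$ is called a \emph{kink} and is denoted by $[v']$. Derivatives and equations are understood away from the kinks.

\begin{lemma}[Third component]\label{lem.third}
If $|t_1|$ and $|t_2|$ are small, then $\psi_3$ is well defined, and
\begin{align*}
  |\psi_3|\le C,\quad \psi_3'\le C,\quad |\psi_3'|+|\psi_3''|\le\Lambda^C,\quad
  \psi_3(6)<0<\psi_3(-6).
\end{align*}
It converges in $L^1(-6,6)$ and uniformly for $|\eta|\ge6$ to a function $\psi^\infty$ that depends continuously on $(\ell,t_1,t_2)$ in the same sense. If $t_1=t_2=0$, then
\begin{align}\label{2.lim}
  \psi^\infty=\theta_1-\ell\ \mbox{ for }\eta<-\ell,\quad
  \psi^\infty=\eta\ \mbox{ for }-\ell<\eta<0,\quad
  \psi^\infty=-\theta_2\ \mbox{ for }\eta>0.
\end{align}
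The kinks $[\psi_3'](-6)$ and $[\psi_3'](6)$ converge to continuous functions with the signs of $-t_1$ and $t_2$, respectively. The residuals $E_j(\phi^*)$, $j=1,2,3$, vanish for $|\eta|>6$ and are $O(e^{-\Lambda/C})$.
\end{lemma}

\begin{proof}
In terms of $\varphi=\phi+\Theta$ and $F=\varphi'+\frac12\phi^2$, equation \eqref{2.B} is the system
\begin{align*}
  \varphi'=F-\tfrac12(\varphi-\Theta)^2,\qquad
  F'=\eta\big(F-\tfrac12(\varphi-\Theta)^2\big),
\end{align*}
which does not involve $\Theta'$. By Lemma \ref{lem.front}, $\Theta$ is bounded and converges in $L^1(-6,6)$ to a step function with jumps $\theta_j$ at $\sigma_j$. For this step function, the solution is $\phi=\eta$ on $(-\ell,0)$, and the continuity of $\varphi$ and $F$ gives
\begin{align*}
  \phi(0+)&=-\theta_2, & \phi'(0+)&=1-\tfrac12\theta_2^2, \\
  \phi(-\ell-)&=\theta_1-\ell, & \phi'(-\ell-)&=1+\tfrac12\ell^2-\tfrac12(\theta_1-\ell)^2.
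\end{align*}
These slopes have the signs of $-t_2$ and $-t_1$. They keep their signs outside $[-\ell,0]$, where $\phi''=(\eta-\phi)\phi'$. For $t_1=t_2=0$, we obtain \eqref{2.lim}, so the limit solution exists on $[-6,6]$ for small $|t_j|$. By Gronwall's lemma, $(\varphi,F)$ converges uniformly. The bounds follow, where $\psi_3'\le C$ uses $\Theta'\ge0$.

By \eqref{2.gam} and \eqref{2.f}, we have $E_j(\phi^*)=\varrho_j+O(\delta\Lambda^C)$ for $j=1,2$. Furthermore,
\begin{align*}
  q_3'=\sum_{k=1}^2\gamma_{3k}\psi_k(\phi_k^*)'+O(\delta\Lambda^C)
  =-(\Theta''-\eta\Theta')+O(e^{-\Lambda/C}),
\end{align*}
and \eqref{2.B} shows that $E_3(\phi^*)=O(e^{-\Lambda/C})$.
\end{proof}

\section{Linearized equations}\label{sec.lin}

\subsection{Function spaces}

We need norms in which products are controlled independently of $d$. Let $\mathcal H_k$ be the space of spherical harmonics of degree $k$. On $\mathcal H_k$, the angular part of $\Delta_0$ acts as $-\kappa_k$, where
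\begin{align*}
  \kappa_k=\frac{k(k+d-2)}{2(d-2)}\ge\frac k2,\qquad \kappa_1\to\frac12.
\end{align*}
For $Y\in\mathcal H_k$, we set $|Y|_k=(\dim\mathcal H_k)^{1/2}\|Y\|_{L^2}$, using the uniform probability measure on $\mathbb S^{d-1}$. With the weight $\varpi(\eta)=(1+e^{-\delta\eta/4})^{-1}$, we define for $z:\R\to\mathcal H_k$,
\begin{align*}
  \|z\|_{(k)}=\sup_\eta|z|_k
  +\sup_\eta\varpi^{-1}\big(|z''|_k+(1+|h|)|z'|_k+\kappa_k|z|_k\big),
\end{align*}
and likewise for scalar $z$. If $v^{(k)}$ denotes the component of degree $k$ of $v(\eta,\omega)$, we set
\begin{align*}
  \|v\|_X=\sum_{k\ge0}(1+k)\|v^{(k)}\|_{(k)},\qquad
  \|f\|_Y=\sum_{k\ge0}(1+k)\sup_\eta\varpi^{-1}|f^{(k)}|_k.
\end{align*}
The components of $v\in X$ are continuous and locally $W^{2,\infty}$, except that they may have kinks at $\pm6$ and $\pm\Lambda$. The operators $\Delta_0$, $\pa_\eta$, and $h\pa_\eta$ map $X$ to $Y$ with norm at most one. We write $\bar v=v^{(0)}$ for the spherical mean and $\tilde v=v-\bar v$.

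\begin{lemma}[Products]\label{lem.alg}
It holds that $\|vw\|_X\le C\|v\|_X\|w\|_X$ and $\|vf\|_Y\le C\|v\|_X\|f\|_Y$. Moreover, $|\pa_\eta^iv|\le\|v\|_X$ and $\|\pa_\eta^i\tilde v(\eta,\cdot)\|_{L^2}\le d^{-1/2}\|\tilde v\|_X$ for $i=0,1,2$.
\end{lemma}

The proof is given in Appendix \ref{sec.alg}.

\subsection{Solvability}

Define $\LL_jv=\Delta_0v-hv'+(\psi_jv)'$. In degree $k$, this is the operator
\begin{align*}
  \LL_{j,k}z=z''-hz'+(\psi_jz)'-\kappa_kz.
\end{align*}
In low degrees, we permit some kinks and impose side conditions instead. The kinks will be removed later by the choice of the parameters. We call $z$ \emph{admissible} if $\|z\|_{(k)}<\infty$ and the following rules hold:
\begin{center}
\begin{tabular}{lll}
case & permitted kinks & side conditions \\ \hline
$j=1,2$, $k=0$ & $\pm\Lambda$ & $z(\sigma_j)=z'(\sigma_j)=0$ \\
$j=1,2$, $k\ge3$ & none & none \\
$j=3$, $k=0$ & $\pm6$ & $z(-\frac12)=z'(-\frac12)=0$ \\
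$j=3$, $k=1$ & $6$ & $z(-6)=0$ \\
$j=3$, $k\ge2$ & none & none
\end{tabular}
\end{center}

\begin{lemma}[Solvability]\label{lem.lin}
In each of these cases, and for $|f|\le\varpi$, the equation $\LL_{j,k}z=f$ has a unique admissible solution. It satisfies $\|z\|_{(k)}\le\Lambda^C$, where $C$ is independent of $k$.
\end{lemma}

\begin{proof}
We omit the index of $\psi_j$.

\emph{Step 1: Derivatives.} For $|\eta|\ge6$, the function $\psi$ is constant, and the equation reads $z''-(h-\psi)z'=f+\kappa_kz$. The nonconstant solutions to $z''=(h-\psi)z'$ grow at least exponentially at both ends. Thus, beyond the outermost kinks, a bounded solution satisfies
\begin{align}\label{3.der}
  z'(\eta)=\int_{\pm\infty}^\eta
  \exp\bigg(\int_t^\eta(h-\psi)\bigg)(f+\kappa_kz)(t)\,dt
  \quad\mbox{for }\pm\eta\ge6.
\end{align}
The functions $h$ and $\varpi$ are increasing, and $h'\ge\frac12$ for $\eta\ge-4\Lambda$. Moreover, $\pm(h-\psi)\ge-C$ at $\pm\Lambda$ if $j=1,2$, and $\pm(h-\psi)>0$ at $\pm6$ if $j=3$. Beyond these points, \eqref{3.der} therefore gives
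\begin{align}\label{3.der2}
  (1+|h|)|z'|\le C\Lambda\,\varpi\sup\varpi^{-1}|f+\kappa_kz|.
\end{align}
Suppose we know that $|z|\le\Lambda^C$ and $\kappa_k|z|\le\Lambda^C\varpi$. On $[-\Lambda,\Lambda]$, we then have $|z''|\le C\Lambda|z'|+\Lambda^C$, and interpolation on intervals of length $1/(C\Lambda)$ yields $|z'|\le\Lambda^C$. Together with \eqref{3.der2} and the equation, we obtain $\|z\|_{(k)}\le\Lambda^C$. It remains to construct $z$ and to prove the two bounds on $z$.

With $F=z'-(h-\psi)z$, the equation is equivalent to
\begin{align}\label{3.sys}
  z'=F+(h-\psi)z,\qquad F'=(\kappa_k-h')z+f.
\end{align}

\emph{Step 2: Degree zero.} Between the two kinks, we solve the initial-value problem. For $j=3$, the coefficients of \eqref{3.sys} are bounded on $[-6,6]$, so $|z|\le C$. For $j=1,2$, we use
\begin{align*}
  \tfrac12(z^2+F^2)'=(h-\psi)z^2+(1-h')zF+Ff.
\end{align*}
By Lemma \ref{lem.front}(i), the positive part of $h-\psi$ has a bounded integral over $[\sigma_j,\Lambda]$, and so has the negative part over $[-\Lambda,\sigma_j]$. Since $1-h'=O(\delta\Lambda)$, we find that $|z|\le C\Lambda$ on $[-\Lambda,\Lambda]$. Beyond the kinks, $z'$ is determined by \eqref{3.der}. The bound $|z|\le\Lambda^C$ follows from \eqref{3.der2} and $\int_\R\varpi(1+|h|)^{-1}d\eta\le C\log(1/\delta)$.

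\emph{Step 3: A maximum principle.} Let $k\ge1$, and let $I$ be $\R$ or a half-line. Suppose that $\Phi\ge1$ is constant for $|\eta|\ge6$, that $\Phi+|\Phi'|\le\Lambda^C$, and that
\begin{align}\label{3.bar}
  \LL_{j,k}\Phi\le-\big(\tfrac14+\tfrac1{10}\kappa_k\big)\Phi\quad\mbox{in }I.
\end{align}
Both weights $W=\varpi$ and $W=1+e^{\delta\eta/4}$ satisfy $0\le W'\le\delta W/4$ and $|W''|\le C\delta^2W$. Since $-h\le1/\delta$, it follows that $\LL_{j,k}(W\Phi)\le-\kappa_kW\Phi/20$. Using $W=\varpi$ and exhausting $I$ by bounded intervals, we obtain a solution to $\LL_{j,k}z=f$ in $I$ that vanishes on $\pa I$ and satisfies $|z|\le20\varpi\Phi/\kappa_k$. The second weight dominates $\varpi$ at both ends, so the solution is unique among the functions of size $O(\varpi)$.

\emph{Step 4: The case $j=1,2$, $k\ge3$.} Let $p=(\phi_j^*)'$. Differentiating the definition of $\varrho_j$ gives $\LL_{j,0}p=p+o(1)$, while $\LL_{j,0}1=\psi'\le2p$. Hence, $\Phi=1+20p$ satisfies $\LL_{j,0}\Phi\le\frac{11}{10}\Phi$. As $\kappa_k\ge\frac32$, condition \eqref{3.bar} holds on $\R$.

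\emph{Step 5: The case $j=3$, $k\ge1$.} Since $\psi'\le C$, condition \eqref{3.bar} holds on $\R$ with $\Phi=1$ if $k\ge k_0$, where $k_0$ is independent of $d$. Let $k<k_0$. On the half-lines $\pm\eta\ge6$, condition \eqref{3.bar} holds with $\Phi=1$. There, we obtain particular solutions that vanish at $\pm6$, as well as homogeneous solutions $Z_k^\pm$ with $Z_k^\pm(\pm6)=1$ and $0<Z_k^\pm\le C\varpi$. On $[-6,6]$, system \eqref{3.sys} has bounded coefficients.

If $k=1$, we take the left solution with $z(-6)=0$, continue it to $\eta=6$, and attach the right solution with the same value. If $k\ge2$, we need a lower bound for the Wronskian of $Z_k^-$ and $Z_k^+$. By \eqref{3.der}, $Z_k^-$ is increasing and $Z_k^+$ is decreasing. The corresponding functions $F^\pm$ thus satisfy $F^-(-6)\ge5$ and $F^+(6)<0$. Since $\kappa_k-h'\ge-C\delta$ on $[-6,6]$, system \eqref{3.sys} shows that the continuation of $Z_k^-$ is positive and that $F^-\ge1$ on this interval. Consequently, $F^-Z_k^+-F^+Z_k^-\ge1$ at $\eta=6$. The pieces can therefore be matched without kinks in exactly one way, and $|z|\le C\varpi$.
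\end{proof}

We apply Lemma \ref{lem.lin} to each linear functional of $f^{(k)}(\eta)\in\mathcal H_k$ and sum over $k$. This gives right inverses $\LL_j^{-1}:Y\to X$ with norm at most $\Lambda^C$. They are defined on $G$-invariant functions for $j=1,2$, which have no components of degree one or two, and on $G_e$-invariant functions for $j=3$. They preserve degrees and symmetries. For fixed $d$, they depend continuously on the parameters, because the map that sends $v$ to $\LL_jv$ and the values in the side conditions is an isomorphism depending continuously on them.

\subsection{The angular mode}

Let $z_*$ be the solution to $\LL_{3,1}z_*=0$ that equals $Z_1^-$ for $\eta\le-6$, has no kink in $[-6,6)$, and equals $z_*(6)Z_1^+$ for $\eta\ge6$. By Step 1 above, $\|z_*\|_{(1)}\le\Lambda^C$.

\begin{lemma}[Angular mode]\label{lem.mode}
There are continuous functions $J$ and $M_\pm$ of $(\ell,t_1,t_2)$ such that $[z_*'](6)\to J$ and
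\begin{align}\label{3.tail}
  \eta^2z_*z_*'\to\mp\tfrac12M_\pm\quad\mbox{uniformly for }
  \tfrac14\Lambda\le\pm\eta\le2\Lambda.
\end{align}
Moreover, there is a box $\ell_-\le\ell\le\ell_+$, $|t_1|,|t_2|\le t_0$ on which $M_+>M_->0$, such that $J<0$ for $\ell=\ell_-$ and $J>0$ for $\ell=\ell_+$.
\end{lemma}

\begin{proof}
Up to a factor, the only solution to $Z''-xZ'-\frac12Z=0$ that is bounded as $x\to\infty$ is
\begin{align*}
  Z(x)=\frac{1}{\sqrt\pi}\int_0^\infty t^{-1/2}e^{-xt-t^2/2}dt\sim x^{-1/2}.
\end{align*}
The uniformly bounded functions $Z_1^\pm$ therefore converge in $C^1_{\rm loc}$ to multiples of $Z(\pm(\eta-\psi^\infty(\pm6)))$. By \eqref{3.sys} and Lemma \ref{lem.third}, the pair $(z_*,F)$ converges uniformly on $[-6,6]$. This defines $J$, as well as numbers $C_\pm$ such that the limit of $z_*$ behaves like $C_\pm|\eta|^{-1/2}$ at $\pm\infty$. We set $M_\pm=C_\pm^2$.

Formula \eqref{3.der} and the monotonicity of $Z_1^\pm$ give $|(Z_1^\pm)'|\le\kappa_1Z_1^\pm/|h-\psi_3|$. We insert this bound into \eqref{3.der} again and use $h-\psi_3=\eta+O(1)$ for $|\eta|\le3\Lambda$ as well as $\kappa_1=\frac12+O(\delta^2)$. The result is
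\begin{align*}
  \frac{(Z_1^\pm)'}{Z_1^\pm}=-\frac{1}{2\eta}+O(\eta^{-2})
  \quad\mbox{for }6\le\pm\eta\le2\Lambda.
\end{align*}
The error is integrable, so the local convergence implies \eqref{3.tail}.

Now let $t_1=t_2=0$, so that $\psi^\infty$ is given by \eqref{2.lim}. Set $Q(x)=x-Z'(x)/Z(x)>x$. The limit of $z_*$ equals $C_-Z(\theta_1-\ell-\eta)$ for $\eta<-\ell$, so $F/z=Q(\theta_1)$ at $-\ell$. The decaying solution $Z(\eta+\theta_2)$ on $\eta>0$ has $F/z=-Q(\theta_2)$ at $0$. On $(-\ell,0)$, the limit of \eqref{3.sys} is $z'=F$, $F'=-z/2$. Hence $(z,-\sqrt2F)$ rotates with angular velocity $1/\sqrt2$. The number $J$ is a positive multiple of the Wronskian of the two solutions, and thus of $\sin\Xi(\ell)$, where
\begin{align*}
  \Xi(\ell)=\frac{\ell}{\sqrt2}-\arctan\big(\sqrt2Q(\theta_1)\big)
  -\arctan\big(\sqrt2Q(\theta_2)\big).
\end{align*}
As $Q(\theta_j)>\sqrt2$, we have $\Xi(1)<1-2\arctan2<0$ and $\Xi(5)>5/\sqrt2-\pi>0$. Being analytic, $\Xi$ has an isolated zero $\ell_*\in(1,5)$ at which it changes from negative to positive values.

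For $\ell=\ell_*$, the limit of $z_*$ equals $C_+Z(\eta+\theta_2)$ on $\eta>0$. Since $z^2+2F^2$ is constant on $(-\ell,0)$,
\begin{align*}
  M_-\,\mathcal E(\theta_1)=M_+\,\mathcal E(\theta_2),\quad\mbox{where }
  \mathcal E(x)=Z^2+2(Z'-xZ)^2.
\end{align*}
The equation for $Z$ gives $\mathcal E'=2xZ^2>0$ for $x>0$. Because $\theta_1>\theta_2$, we conclude that $M_+>M_->0$. It remains to choose $\ell_\pm$ close to $\ell_*$ and then $t_0$ small.
\end{proof}

\section{Proof of the existence of the profile}\label{sec.prof}

From now on, $(\ell,t_1,t_2)$ varies in the box of Lemma \ref{lem.mode}.

\subsection{Solution with kinks}

\begin{lemma}\label{lem.fix}
There exists $v=(v_1,v_2,v_3)\in X^3$, depending continuously on the parameters, such that $\phi=\phi^*+v$ has the required symmetries and solves $E_j(\phi)=0$ away from the kinks. The only possible kinks are those of $\bar\phi_1$ and $\bar\phi_2$ at $\pm\Lambda$, of $\bar\phi_3$ at $\pm6$, and of $\phi_3^{(1)}$ at $6$. Furthermore, $\bar v_j'(\sigma_j)=0$ for $j=1,2$, and
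\begin{align}\label{4.est}
  \|v\|_X\le e^{-\Lambda/C},\quad
  \|\tilde v_3-\delta z_*\,\omega\cdot e\|_X\le\delta e^{-\Lambda/C},\quad
  \|\tilde v_1\|_X+\|\tilde v_2\|_X\le\gamma.
\end{align}
\end{lemma}

\begin{proof}
The triangular operator
\begin{align*}
  \mathbb Lv=\bigg(\LL_1v_1,\ \LL_2v_2,\ \LL_3v_3-\sum_{k=1}^2\gamma_{3k}(\psi_kv_k)'\bigg)
\end{align*}
has a right inverse $\mathbb L^{-1}$ with norm at most $\Lambda^C$, built from the $\LL_j^{-1}$. The function $\mathbf z=(0,0,z_*\,\omega\cdot e)$ satisfies $\mathbb L\mathbf z=0$ and $\|\mathbf z\|_X\le\Lambda^C$, since $|\omega\cdot e|_1=1$.

We write $E(\phi^*+v)=\mathbb Lv+\mathcal N(v)$. Lemma \ref{lem.third} gives $\|\mathcal N(0)\|_Y\le e^{-\Lambda/C}$. By Cauchy's estimates, the $i$th Taylor coefficient of $f_j$ at $\phi_j^*$ has $X$ norm at most $\Lambda^C$, uniformly in $i$. By \eqref{2.f}, $\|\dot f_j(\phi_j^*)-\psi_j\|_X\le\delta\Lambda^C$. Hence, by \eqref{2.gam} and Lemma \ref{lem.alg}, every term in $\mathcal N(v)-\mathcal N(0)$ is either at least quadratic in $v$ or carries a factor $O(\delta\Lambda^C)$. On a ball of small radius $R$ in $X^3$, the Lipschitz constant of $\mathcal N$ is therefore at most $\Lambda^C(R+\delta)$. It follows that
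\begin{align*}
  v\mapsto\delta\mathbf z-\mathbb L^{-1}\mathcal N(v)
\end{align*}
is a contraction on a ball of radius $e^{-\Lambda/C}$. Its fixed point solves $E(\phi^*+v)=0$ and depends continuously on the parameters.

As $\mathcal N(\bar v)$ is radial, $\tilde v-\delta\mathbf z$ is the nonradial part of $-\mathbb L^{-1}(\mathcal N(v)-\mathcal N(\bar v))$. Thus $\|\tilde v-\delta\mathbf z\|_X\le e^{-\Lambda/C}\|\tilde v\|_X$, which gives the second estimate in \eqref{4.est}. The components $\mathcal N_1$ and $\mathcal N_2$ involve $v_3$ only through $\gamma_{j3}\mathcal Mf_3(\phi_3)$. Therefore,
\begin{align*}
  \|\tilde v_1\|_X+\|\tilde v_2\|_X
  \le e^{-\Lambda/C}\big(\|\tilde v_1\|_X+\|\tilde v_2\|_X\big)
  +\gamma\Lambda^C\|\tilde v_3\|_X,
\end{align*}
and the third estimate follows from $\|\tilde v_3\|_X\le\delta\Lambda^C$.
\end{proof}

\subsection{The kinks of the fronts}

The kinks at $\pm\Lambda$ turn out to be of size $e^{-\Lambda^2/2}$, up to powers of $\Lambda$, which is far below the precision of \eqref{4.est}. We can still compute them, because the averaged equations are linear in the slopes $p_j=\bar\phi_j'$.

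\begin{lemma}[Balance law]\label{lem.bal}
For $j=1,2$, the function $r_j=p_j/\Gamma_j$ has the jumps
\begin{align*}
  1\pm[r_j](\pm\Lambda)=\frac{M_\pm}{\tau_j}\,e^{s_j\mp\tau_j/3}+o(1).
\end{align*}
\end{lemma}

\begin{proof}
We work on $|\eta|\le3\Lambda$, where $h=\eta+O(\delta\Lambda^2)$.

\emph{Step 1: Averaged equations.} The spherical mean of \eqref{2.E} is
\begin{align}\label{4.mean}
  p_j'-hp_j+(1+\delta\pa_\eta)N_j=0,\qquad
  N_j=\overline{f_j(\phi_j)'-w_jq_j'}.
\end{align}
Let $V=\overline{f_3(\phi_3)}-f_3(\bar\phi_3)$. The mean of $(\omega\cdot e)^2$ is $1/d$. Taylor's formula, \eqref{2.f}, \eqref{4.est}, and the $L^2$ bound in Lemma \ref{lem.alg} show that
\begin{align}\label{4.V}
  V=\tfrac12\mu\big(z_*^2+O(e^{-\Lambda/C})\big),
\end{align}
and the same holds for the first two derivatives. For $j=1,2$, the nonradial parts of $\phi_j$ and $q_j$ are $O(\gamma\Lambda^C)$ in $X$. Consequently,
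\begin{align*}
  N_j=\dot f_j(\bar\phi_j)p_j-\bar w_j\sum_{k=1}^3\gamma_{jk}\dot f_k(\bar\phi_k)p_k
  -\bar w_j\gamma_{j3}V'+O(\gamma^2\Lambda^C),
\end{align*}
and this identity may be differentiated once. We have $\dot f_k(\bar\phi_k)=\psi_k+O(e^{-\Lambda/C})$ and $\bar w_j=1+o(1)$. Solving \eqref{4.mean} for $p_1'$ and $p_2'$, we obtain
\begin{align}
  p_j'&=\big(\eta-\psi_j+O(e^{-\Lambda/C})\big)p_j
  +O(\delta\Lambda^C)(|p_1|+|p_2|)+\Sigma_j, \label{4.p} \\
  \Sigma_j&=\frac{\gamma}{\tau_j}\Big(\bar w_j\mu z_*z_*'
  +O\big(|p_3|+\delta\Lambda^C|p_3'|+\mu e^{-\Lambda/C}\big)\Big). \label{4.S}
\end{align}
By Lemma \ref{lem.front},
\begin{align}\label{4.G}
  \log\Gamma_j=\tfrac12(|\eta|-\Lambda)^2-\tfrac12\Lambda^2+O(\Lambda).
\end{align}
In particular, $\Gamma_1/\Gamma_2$ and its inverse are at most $e^{C\Lambda}$. Thus, \eqref{4.p} becomes
\begin{align}\label{4.r}
  r_j'=O(e^{-\Lambda/C})(|r_1|+|r_2|)+\Sigma_j/\Gamma_j,\qquad
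  r_j(\sigma_j)=1,\quad r_j(\pm3\Lambda)=o(1),
\end{align}
where the last relation follows from \eqref{4.G} and $|p_j|\le\Lambda^C$. We integrate on the three intervals separated by $\pm\Lambda$, starting at $\sigma_j$ and $\pm3\Lambda$, to find that
\begin{align}\label{4.rb}
  \sup(|r_1|+|r_2|)\le C+C\sum_{j=1}^2\int_{-3\Lambda}^{3\Lambda}\frac{|\Sigma_j|}{\Gamma_j}d\eta.
\end{align}

\emph{Step 2: Rough bounds.} Clearly, $|\Sigma_j|\le\gamma\Lambda^C$. By \eqref{4.G} and the definition of $\gamma$, this gives $|\Sigma_j|/\Gamma_j\le\delta^{-C}$ everywhere, and
\begin{align}\label{4.out}
  |\Sigma_j|/\Gamma_j\le e^{-\Lambda^2/9}\quad\mbox{outside }
  \mathcal W=\big\{\tfrac12\Lambda\le|\eta|\le\tfrac32\Lambda\big\}.
\end{align}
Hence $|r_j|\le\delta^{-C}$. On the larger set $\mathcal W'=\{\frac14\Lambda\le|\eta|\le\frac74\Lambda\}$, it follows from \eqref{4.G} and \eqref{4.p} that $|p_j|+|p_j'|\le e^{-\Lambda^2/6}$ for $j=1,2$.

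\emph{Step 3: The slope $p_3$.} By Step 2, \eqref{2.gam}, and \eqref{4.est}, we have $|q_3'|+|q_3''|\le e^{-\Lambda^2/7}$ on $\mathcal W'$. There, \eqref{3.tail} and \eqref{4.V} give $|V'|+\delta|V''|\le C\mu\Lambda^{-2}$. Since $N_3=\dot f_3(\bar\phi_3)p_3+V'-\overline{w_3q_3'}$, equation \eqref{4.mean} yields
\begin{align*}
  p_3'=(\eta+O(1))p_3+O(\mu\Lambda^{-2})\quad\mbox{in }\mathcal W'.
\end{align*}
The function $p_3$ does not jump in $\mathcal W'$. We integrate inward from $|\eta|=\frac74\Lambda$, where $|p_3|\le\Lambda^C$, and obtain $|p_3|\le C\mu\Lambda^{-3}$ and $|p_3'|\le C\mu\Lambda^{-2}$ in $\mathcal W$.

\emph{Step 4: Conclusion.} By Step 3, \eqref{4.S}, and \eqref{3.tail},
\begin{align*}
  \Sigma_j=\mp\frac{\gamma\mu M_\pm}{2\tau_j\eta^2}(1+o(1))
  \quad\mbox{in }\mathcal W\cap\{\pm\eta>0\}.
\end{align*}
The function $1/\Gamma_j$ is a Gaussian centered at $\pm\Lambda+O(1)$ on this set. Lemma \ref{lem.front}(iii) and the definition of $\gamma$ give
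\begin{align*}
  \int_{\mathcal W\cap\{\pm\eta>0\}}\frac{\Sigma_j}{\Gamma_j}d\eta
  =\mp\frac{\gamma\mu M_\pm\sqrt{2\pi}}{2\tau_j\Lambda^2K_j^\pm}(1+o(1))
  =\mp\frac{M_\pm}{\tau_j}e^{s_j\mp\tau_j/3}+o(1).
\end{align*}
Together with \eqref{4.out} and \eqref{4.rb}, this shows that $r_1$ and $r_2$ are bounded. We integrate \eqref{4.r} over $(\sigma_j,3\Lambda)$ and over $(-3\Lambda,\sigma_j)$, taking the jumps into account, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm.prof}}\label{sec.end}

Set $k_j^\pm=\log(1\pm[r_j](\pm\Lambda))$. By Lemma \ref{lem.bal},
\begin{align*}
  k_j^--k_j^+\to\frac23\tau_j-\log\frac{M_+}{M_-},\qquad
  k_j^+\to s_j+\log\frac{M_+}{\tau_j}-\frac{\tau_j}{3}.
\end{align*}
Since $M_+>M_-$, there is an interval $[\tau_-,\tau_+]\subset(0,\infty)$ such that the first limit is negative for $\tau_j=\tau_-$ and positive for $\tau_j=\tau_+$, for all $(\ell,t_1,t_2)$ in their box. Next, we choose $s_0$ so large that the second limit has the sign of $s_j$ for $s_j=\pm s_0$. This fixes the box of parameters.

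The kink of $\phi_3^{(1)}$ at $6$ equals $\delta\widehat J\,\omega\cdot e$ for some number $\widehat J$, and $\widehat J\to J$ by \eqref{4.est} and Lemma \ref{lem.mode}. The kinks of $\bar\phi_3$ have the limits described in Lemma \ref{lem.third}. Thus, for large $d$, each of the seven continuous functions
\begin{align*}
  \widehat J,\quad[\bar\phi_3'](-6),\quad[\bar\phi_3'](6),\quad
  k_1^--k_1^+,\quad k_2^--k_2^+,\quad k_1^+,\quad k_2^+
\end{align*}
takes opposite signs on the two faces of the box that belong to the corresponding variable $\ell,t_1,t_2,\tau_1,\tau_2,s_1,s_2$. By the Poincar\'e--Miranda theorem \cite{Mir40}, they have a common zero. For these parameters, $\phi$ has no kinks.

We define $U$ by \eqref{2.ans} and set
\begin{align*}
  \mathcal K=\big\{u:|u_i/u_i^\circ-1|\le3\Lambda\eps_{\min\{i,3\}}
  \mbox{ for }i=1,\ldots,n\big\}.
\end{align*}
For large $d$, this set lies in $\mathcal D$, and (i) holds since $|\phi_j|\le2\Lambda$. On $\mathcal K$, we have $a_0=1$ and $a_i=1+O(\delta\Lambda)$. In the norm $|z|^2=\sum_iz_i^2/u_i^\circ$, the rank-one part of \eqref{1.A} is bounded by
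\begin{align*}
  \bigg(\sum_i\frac{u_i^2}{u_i^\circ}\bigg)^{1/2}
  \bigg(\sum_k(a_k-1)^2u_k^\circ\bigg)^{1/2}\le C\delta\Lambda.
\end{align*}
Hence $\|A(u)-I\|\le C\delta\Lambda$, which proves (ii).

Now fix $d$, and allow the constants to depend on it. As $\phi_j\in X$ has no kinks and $\varpi$ is comparable to $\min\{1,|y|^{1/2}\}$, the function $U$ has a limit $U(0)$ at the origin, and
\begin{align*}
  |U(y)-U(0)|+|y|^2|\Delta U|\le C\min\{1,|y|^{1/2}\},\qquad
  |y\cdot\na U|\le C|y|^{-2}
\end{align*}
in $\R^d\setminus\{0\}$. Interior estimates for the Laplacian show that $U\in W^{2,q}_{\rm loc}(\R^d\setminus\{0\})$ for all $q<\infty$ and $|y||\na U|\le C\min\{1,|y|^{1/2}\}$. Therefore, $U$ is a H\"older continuous $H^1_{\rm loc}$ solution to \eqref{1.U} in all of $\R^d$. By (ii), the system is strongly elliptic, so $U$ is smooth by Schauder theory. This gives (iii). Finally, $U$ is not constant, since $\phi_1$ takes values close to $\pm\Lambda$. \qed

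\section{Proof of the blow-up theorem}\label{sec.blow}

In this section, $d$ is fixed, $\R^n$ carries the inner product of Theorem \ref{thm.prof}(ii), and $C$ is independent of $T\le1$. We translate the variables so that $x_0=0$ and $t\in[-T,0)$, and we set $\rho=(|x|^2+|t|)^{1/2}$. Since $A(u)$ is invertible on $\mathcal K$, the boundary conditions amount to $\na u\cdot\nu=\na c\cdot\nu=0$. We use the standard existence theory and the local Schauder estimates for linear parabolic systems \cite{LSU68,Sol65}.

\subsection{Approximate solution}

Let $u_*(x,t)=U(x/\sqrt{-t})$. By Theorem \ref{thm.prof}(iii), we have $\rho|\na u_*|+\rho^2|\pa_tu_*|\le C$. Schauder estimates and scaling then show that $u_*$ is smooth up to $t=0$ away from $x=0$, with $|\na^i\pa_t^ju_*|\le C_{ij}\rho^{-i-2j}$.

Choose $\zeta_1\in C_c^\infty(\Omega_0;[0,1])$ with $\zeta_1=1$ on a ball $B_{2r_0}$, and set
\begin{align*}
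  u^1=\zeta_1u_*+(1-\zeta_1)u^\circ,\quad
  \mathcal R(u)=\pa_tu-\diver(A(u)\na u),\quad
  \widehat u=u^1-t\,\mathcal R(u^1)|_{t=0}.
\end{align*}
Then $\widehat u=u_*$ in $B_{2r_0}$ and $\widehat u=u^\circ$ outside a compact subset of $\Omega_0$. For small $T$, the values of $\widehat u$ keep a fixed distance from $\pa\mathcal K$. The error $\mathcal R(\widehat u)$ is smooth and vanishes in $B_{2r_0}$ and at $t=0$.

For $(x_1,t_1)\in\overline\Omega\times[-T,0)$ and $r=\rho(x_1,t_1)$, let $Q$ be the set of all $(x,t)\in\overline\Omega\times[-T,t_1]$ with $|x-x_1|\le r/2$ and $t_1-t\le r^2/4$. Denoting by $[f]_Q$ the parabolic H\"older seminorm with exponent $\frac12$ on $Q$, we define
\begin{gather*}
  \|f\|_a=\sup_{(x_1,t_1)}r^{-a}\Big(\sup_Q|f|+r^{1/2}[f]_Q\Big), \\
  \|v\|_*=\|v\|_\vartheta+\|\na v\|_{\vartheta-1}+\|\na^2v\|_{\vartheta-2}+\|\pa_tv\|_{\vartheta-2}.
\end{gather*}
For any $\vartheta\in(0,1)$, we have $\|\mathcal R(\widehat u)\|_{\vartheta-2}\le CT^{1/2}$. The linearization of $\mathcal R$ at $\widehat u$ is
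\begin{align*}
  \mathcal Pv=\pa_tv-\diver\big(A(\widehat u)\na v+(A'(\widehat u)v)\na\widehat u\big).
\end{align*}

\begin{lemma}[Right inverse]\label{lem.inv}
There exists $\vartheta\in(0,1)$ such that, for small $T$, there is a linear map $f\mapsto v$ with $\mathcal Pv=f$, $\na v\cdot\nu=0$ on $\pa\Omega$, $v(\cdot,-T)\in C_c^\infty(B_{r_0})$, and $\|v\|_*\le C\|f\|_{\vartheta-2}$.
\end{lemma}

\begin{proof}
\emph{Step 1: Spectral decomposition.} On $H=L^2(\R^d,e^{-|y|^2/4}dy;\R^n)$, consider
\begin{align*}
  \mathcal AV=\diver\big(A(U)\na V+(A'(U)V)\na U\big)-\tfrac12y\cdot\na V.
\end{align*}
The operator $-\mathcal A$ is associated with the form
\begin{align*}
  (\na V,\na W)_H+\big((A(U)-I)\na V+(A'(U)V)\na U,\ \na W-\tfrac12yW\big)_H.
\end{align*}
An integration by parts gives $\||y|W\|_H\le4\|\na W\|_H+C\|W\|_H$. As $\|A(U)-I\|\le\frac1{10}$, the form is bounded and, after adding a multiple of $(V,W)_H$, coercive on the weighted $H^1$ space. This space embeds compactly into $H$. Thus $\mathcal A$ has compact resolvent and generates an analytic semigroup. Choose $\vartheta\in(0,1)$ such that no eigenvalue has real part $-\vartheta/2$, and let $\Pi$ be the finite-rank spectral projection for the eigenvalues with larger real part. For some $b>0$ and all $s\ge0$,
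\begin{align}\label{5.dich}
  \|e^{s\mathcal A}(I-\Pi)\|\le Ce^{-(\vartheta/2+b)s},\qquad
  \|e^{-s\mathcal A}\Pi\|\le Ce^{(\vartheta/2-b)s}.
\end{align}
By density, there is a linear map $\iota:\Pi H\to C_c^\infty(\R^d;\R^n)$ with $\Pi\iota\xi=\xi$.

\emph{Step 2: Choice of the initial datum.} Let $\|f\|_{\vartheta-2}\le1$ and $\xi\in\Pi H$. Let $v$ solve $\mathcal Pv=f$ with Neumann conditions and $v(x,-T)=T^{\vartheta/2}(\iota\xi)(x/\sqrt T)$. Since $|\na\widehat u|^2+|f|\le C/|t|$, the energy estimate yields
\begin{align}\label{5.en}
  \|v(t)\|_{L^2(\Omega)}^2+\int_{-T}^t\|\na v\|_{L^2(\Omega)}^2dt'
  \le C|t|^{-C}(1+|\xi|)^2.
\end{align}
Take $\zeta_2\in C_c^\infty(B_{2r_0})$ with $\zeta_2=1$ on $B_{r_0}$, and define $V(y,s)=T^{-\vartheta/2}(\zeta_2v)(x,t)$, where $t=-Te^{-s}$ and $x=\sqrt{-t}\,y$. Then
\begin{align*}
  \pa_sV=\mathcal AV+F_1+F_2,\qquad V(0)=\iota\xi.
\end{align*}
Here $F_1=T^{-\vartheta/2}|t|\zeta_2f$ satisfies $|F_1|\le Ce^{-\vartheta s/2}$. The commutator term $F_2$ is bounded by $CT^{-\vartheta/2}|t|(|v|+|\na v|)$ and is supported in $|y|\ge r_0/\sqrt{-t}$. The Gaussian weight and \eqref{5.en} therefore give
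\begin{align*}
  \int_0^\infty e^{\vartheta s/2}\|F_2(s)\|_Hds\le Ce^{-1/(CT)}(1+|\xi|).
\end{align*}
Consequently, the condition
\begin{align*}
  \xi+\int_0^\infty e^{-s\mathcal A}\Pi(F_1+F_2)(s)\,ds=0
\end{align*}
is an affine equation for $\xi$ whose linear part is close to the identity. It has a unique solution, which is linear in $f$ and satisfies $|\xi|\le C$. With this choice, Duhamel's formula and \eqref{5.dich} show that $\|V(s)\|_H\le Ce^{-\vartheta s/2}$. By local parabolic estimates, for every $R\ge1$ and all $T$ with $2R\sqrt T<r_0$,
\begin{align}\label{5.in}
  |v(x,t)|\le C_R|t|^{\vartheta/2}\quad\mbox{if }|x|\le R\sqrt{-t}.
\end{align}

\emph{Step 3: The outer region.} Fix $t_*<0$ and let $M$ be the supremum of $\rho^{-\vartheta}|v|$ over $t\le t_*$, which is finite. Schauder estimates at scale $\rho$ bound the norm $\|v\|_*$, restricted to $t\le t_*$, by $C(M+1)$. In particular, $|\pa_tv|\le C(M+1)\rho^{\vartheta-2}$. If $|x|>R\sqrt{-t}$, we integrate this bound in time, starting from $\max\{-T,-|x|^2/R^2\}$. At that time, either \eqref{5.in} or the initial condition applies. Hence,
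\begin{align*}
  |v(x,t)|\le\big(C_R+CR^{-2}(M+1)\big)|x|^\vartheta.
\end{align*}
Together with \eqref{5.in}, we find that $M\le C_R+CR^{-2}(M+1)$. We fix $R$ so large that $CR^{-2}\le\frac12$. Then $M\le C$ independently of $t_*$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm.blow}}

For given $u$, let $c[u]$ solve \eqref{1.c} with Neumann conditions and $c(\cdot,-T)=0$. We claim that there is $\kappa\in(0,\frac12)$ such that
\begin{align}\label{5.c}
  \|\na c\|_0+\|\na^2c\|_{-1}\le CT^\kappa
\end{align}
whenever $c$ solves one of these linear equations with a source $f$ satisfying $|f|+\rho|\na f|+\rho^2|\pa_tf|\le1$. Indeed, the $W^{2,1}_q$ estimate with $q>d+2$ shows that $c$ is Lipschitz continuous in the parabolic metric with constant $CT^{1/q}$. Apply the Schauder estimate with exponent $\frac34$ to $c-c(x_1,t_1)$ at scale $r=\rho(x_1,t_1)$. It bounds $\na c$ and $r\na^2c$ in the scaled H\"older norm with that exponent. Since $|\na c|\le CT^{1/q}$, interpolation gives \eqref{5.c}.

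The function $u=\widehat u+v$ solves \eqref{1.u}--\eqref{1.c} if
\begin{align}\label{5.v}
  \mathcal Pv=-\mathcal R(\widehat u)+\mathcal Q(v)
  +\diver\big(B(\widehat u+v)\na c[\widehat u+v]\big),
\end{align}
where
\begin{align*}
  \mathcal Q(v)=\diver\Big(\big(A(\widehat u+v)-A(\widehat u)-A'(\widehat u)v\big)\na\widehat u
  +\big(A(\widehat u+v)-A(\widehat u)\big)\na v\Big).
\end{align*}
Because $\rho$ is bounded, small functions $v$ and $v'$ satisfy
\begin{align*}
  \|\mathcal Q(v)-\mathcal Q(v')\|_{\vartheta-2}\le C(\|v\|_*+\|v'\|_*)\|v-v'\|_*.
\end{align*}
Moreover, $\rho^{-1}\le C\rho^{\vartheta-2}$. By \eqref{5.c}, the last term in \eqref{5.v} and its Lipschitz constant with respect to $v$ are thus at most $CT^\kappa$ in the norm $\|\cdot\|_{\vartheta-2}$. Composing the right-hand side of \eqref{5.v} with the map of Lemma \ref{lem.inv}, we obtain a contraction on the ball $\|v\|_*\le T^{\kappa/2}$ if $T$ is small.

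Its fixed point yields a classical solution with values $u\in\mathcal K$. The initial datum $u^0=(\widehat u+v)(\cdot,-T)$ is smooth and equals $u^\circ$ outside $\Omega_0$. Estimate \eqref{1.asy} follows from $|v|\le\rho^\vartheta$ and $\widehat u=u_*$ in $B_{2r_0}$. The limit of the gradient follows from $\sqrt{-t}\,|\na v|\le|t|^{\vartheta/2}$. Finally, $u(\sqrt{-t}\,y,t)\to U(y)$ as $t\to0$ for every $y\in\R^d$. Since $U$ is not constant, $u$ has no limit at the origin. \qed

\begin{appendix}
\section{Proof of the product estimate}\label{sec.alg}

We prove Lemma \ref{lem.alg}. Let $N_k=\dim\mathcal H_k$, and let $\mathcal Z_\omega^k\in\mathcal H_k$ be the reproducing kernel at $\omega$, which has $L^2$ norm $N_k^{1/2}$. Then $Y(\omega)=(Y,\mathcal Z_\omega^k)$ and hence $\sup|Y|\le|Y|_k$ for $Y\in\mathcal H_k$. Together with $N_k\ge d$ for $k\ge1$, this proves the last two assertions.

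Let $Y\in\mathcal H_k$ and $Y'\in\mathcal H_l$. We decompose $\mathcal H_k\otimes\mathcal H_l$ into orthogonal irreducible representations of $O(d)$ with projections $P_a$, and write
\begin{align*}
  Y(\omega)Y'(\omega)=\sum_a\big(P_a(Y\otimes Y'),P_a(\mathcal Z_\omega^k\otimes\mathcal Z_\omega^l)\big).
\end{align*}
Each term is a matrix coefficient of an irreducible representation and a function on the sphere. It therefore belongs to a single space $\mathcal H_i$. By Schur's orthogonality relations, its norm $|\cdot|_i$ equals $\|P_a(Y\otimes Y')\|\,\|P_a(\mathcal Z_e^k\otimes\mathcal Z_e^l)\|$. The Cauchy--Schwarz inequality gives
\begin{align*}
  \sum_i|(YY')^{(i)}|_i\le|Y|_k|Y'|_l,
\end{align*}
which is the algebra property from \cite{Eym64}. At most $1+\min\{k,l\}$ degrees $i$ occur, and all of them satisfy $i\le k+l$, so that $\kappa_i\le2(\kappa_k+\kappa_l)$. Since
\begin{align*}
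  (1+\min\{k,l\})(1+k+l)\le2(1+k)(1+l),
\end{align*}
the Leibniz rule and a summation over $k$ and $l$ yield both product estimates with constants independent of $d$. \qed
\end{appendix}

\end{document}
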